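# The joint law of the maximum increase and decrease of an arbitrary Lévy process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salminen and Vallois computed the joint law of the maximum increase and the maximum decrease of Brownian motion at an independent exponential time. Their result has since been extended to diffusions and to spectrally negative Lévy processes. We compute this law for every real Lévy process, with no assumption on the jumps. It is given by one explicit quadrature from the Laplace transform of the exit time of an interval. It is also determined by its two marginals, through a Riccati equation whose form does not depend on the process. We deduce a general covariance formula, closed forms for two-sided jump diffusions and stable processes, and a matrix version for Markov additive processes.

## 1. The problem and previous results

Let $X$ be a real Lévy process with $X_0=0$. Let $S_t$ and $I_t$ be its running supremum and infimum, and put

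$$D_t^+=\sup_{r\le s\le t}(X_s-X_r),\qquad D_t^-=\sup_{r\le s\le t}(X_r-X_s),\qquad \tau_a^\pm=\inf\{t:D_t^\pm>a\}.$$

The range is $R_t=S_t-I_t=\max(D_t^+,D_t^-)$. Let $T$ be an independent exponential time of rate $q>0$. We omit the time index when it equals $T$. For $a,b>0$ write

$$J(a,b)=P(D^+\le a,\ D^-\le b),\qquad G_\pm(b)=P(D^\pm\le b),\qquad F(b)=J(b,b)=P(R\le b).$$

Right-continuity of the paths gives $F(b)>0$. It suffices to find $J(a,b)$ for $a\ge b$, since replacing $X$ by $-X$ exchanges $D^+$ and $D^-$.

**Brownian motion.** For standard Brownian motion and $q=1/2$ (other $q$ follow by scaling), Salminen and Vallois [1] proved

$$J(b+x,b)=1-\frac1{\cosh b}-\frac{\cosh b-1}{\cosh b\,(\cosh b+1)}\,e^{-x\coth b},\qquad x\ge0. \tag{1}$$

They deduced that $D_t^+$ and $D_t^-$ have correlation $-0.47936\ldots$

**Diffusions.** Zhang and Hadjiliadis [2] and Zhang [3] solved the equivalent problem for one-dimensional diffusions; see also [4]. The paper [2] also inverts the transform in time for Brownian motion with drift.

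**Jumps of one sign.** After partial results in [5, 6, 7], Vardar-Acar and Akdoğan [8] obtained $J$ in September 2026 for spectrally negative Lévy processes of unbounded variation with a $C^2$ scale function. To my knowledge this is the most general previous formula for $J$ for Lévy processes. It relies on scale functions, and hence on the absence of jumps in one direction.

**Jumps of both signs.** On the diagonal, the identity

$$\frac1F=\frac1{G_+}+\frac1{G_-}-1 \tag{2}$$

is classical in the theory of two-sided CUSUM schemes [9, 10]. Fourati [11] found a system of integral equations, valid for all Lévy processes, which describes the exit from an interval, each of the times $\tau_b^\pm$, and the first passage of the range. This covers the marginals and the diagonal of $J$. Numerical methods for unequal thresholds are given in [12].

## 2. New results

Let

$$u(x,b)=P\big(0\le x+X_t\le b\ \text{ for all }t\le T\big).$$

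Thus $1-u(x,b)$ is the Laplace transform at $q$ of the exit time from $[0,b]$, starting from $x$. Put

$$\Phi_z(b)=\int_0^b e^{zx}u(x,b)\,dx .$$

Primes denote right derivatives. We shall see that $F=\Phi_0'$, so the right side of (3) below is computed from $u$ alone.

**Theorem 1 (the joint law).** *For every Lévy process and all $b,z>0$,*

$$\int_0^\infty e^{-zx}J(b+x,b)\,dx=\frac{F(b)}{z-w_z'(b)/w_z(b)},\qquad w_z(b)=\Phi_z(b)\int_b^\infty\frac{e^{zs}F(s)}{\Phi_z(s)^2}\,ds. \tag{3}$$

Compound Poisson processes are allowed, so the theorem also covers every random walk stopped at an independent geometric time, including lattice walks. In the spectrally negative case, $u$ is expressed through the scale functions by

$$u(x,b)=1-Z^{(q)}(x)+\big(Z^{(q)}(b)-1\big)\frac{W^{(q)}(x)}{W^{(q)}(b)}.$$

So Theorem 1 includes the setting of [8], without its regularity assumptions.

For $z\ge0$ define

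$$K_z(b)=E\big[e^{-z(D^+-b)^+};\,D^-\le b\big].$$

Then $K_0=G_-$, and for $z>0$ the left side of (3) equals $K_z(b)/z$.

**Theorem 2 (the joint law from its marginals).** *For every Lévy process and $z>0$, the function $H=1/K_z$ is the unique locally bounded solution on $(0,\infty)$ of*

$$H(b)=\frac1{G_-(b)}+z\int_b^\infty\big(H(s)-F(s)H(s)^2\big)\,ds. \tag{4}$$

By (2), the process enters (4) only through $G_+$ and $G_-$.

**Corollary 3.** *The following hold for every Lévy process.*

*(a) For $dG_-$-almost every $b>0$, the law of $(D^+-b)^+$ given $D^-=b$ is the convolution of its law given $D^-\le b$ and its law given $D^-<b$.*

*(b) With values in $[0,\infty]$,*

$$E\big[(D^+-D^-)^2\big]=2\sum_\pm\int_0^\infty G_\pm(b)^2\int_b^\infty\frac{G_\pm(s)-F(s)}{G_\pm(s)^2}\,ds\,db .$$

When second moments are finite, (b) gives the covariance from the marginals. For Brownian motion with $q=1/2$ we have $G_\pm(b)=1-1/\cosh b$. The inner integral is then $1/\sinh b$, and the right side is $8\log2-4$. By scaling, $E[(D_t^+-D_t^-)^2]=(4\log 2-2)t$, which is the covariance result of [1].

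For a general Lévy process $u$ has no closed form, and Theorem 1 is an exact reduction to it. The next two theorems give explicit answers for two standard families with jumps of both signs.

First let $X$ be a hyperexponential jump diffusion. Its Laplace exponent $\psi(\theta)=\log Ee^{\theta X_1}$ extends to the rational function

$$\psi(\theta)=d\theta+\frac{\sigma^2\theta^2}2+\sum_{i=1}^{m}\frac{\lambda_i\theta}{\eta_i-\theta}-\sum_{k=1}^{\hat m}\frac{\hat\lambda_k\theta}{\hat\eta_k+\theta}.$$

Here $d$ is real, the other parameters are positive, the $\eta_i$ are distinct, and so are the $\hat\eta_k$. By the intermediate value theorem, $\psi=q$ has $n=m+\hat m+2$ distinct nonzero real roots $\theta_1,\dots,\theta_n$. Put $\theta_0=0$ and $c_0=1$. Consider the $n$ linear equations in $c_1,\dots,c_n$

$$\sum_{j=0}^nc_j=\sum_{j=0}^nc_je^{\theta_jb}=\sum_{j=0}^n\frac{c_je^{\theta_jb}}{\eta_i-\theta_j}=\sum_{j=0}^n\frac{c_j}{\hat\eta_k+\theta_j}=0\qquad(i\le m,\ k\le\hat m). \tag{5}$$

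**Theorem 4 (jump diffusions).** *The system (5) has a unique solution $(c_j(b))$, and $u(x,b)=\sum_{j=0}^n c_j(b)e^{\theta_jx}$ for $0\le x\le b$. With $L(z,b)=\sum_{j=0}^nc_j(b)/(z+\theta_j)$,*

$$J(b+x,b)=F(b)\sum\operatorname{Res}_z\frac{e^{zx}L(z,b)}{zL(z,b)-\partial_bL(z,b)},\qquad x\ge0,$$

*where the sum is over the finitely many poles.*

The exponential form of $u$ is known [13]; the formula for $J$ is the new part.

Next let $X$ be strictly stable of index $\alpha\in(0,2)$, with jumps of both signs and $\rho=P(X_1>0)$. Normalise it by

$$Ee^{i\xi X_1}=\exp\big(-|\xi|^\alpha e^{i\pi\alpha(1/2-\rho)\operatorname{sgn}\xi}\big).$$

Put $\mu=\alpha\rho$ and $\nu=\alpha(1-\rho)$; both lie in $(0,1)$. For $t>0$ define

$$\vartheta(t)=\arg\Big(\int_t^\infty(s-t)^\mu s^{\nu-1}e^{-s}ds+e^{i\pi\mu}\int_0^t(t-s)^\mu s^{\nu-1}e^{-s}ds\Big)\in(0,\pi\mu).$$

**Theorem 5 (stable processes).** *We have $P(\tau_b^+<\tau_b^-)=\rho$ and, for $a>b$,*

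$$P(\tau_a^+<\tau_b^-)=\frac1{\pi\alpha}\int_0^\infty e^{-y}\,\vartheta\Big(\frac{by}{a-b}\Big)\,dy .$$

*For $a\ge b$,*

$$E[\tau_a^+\wedge\tau_b^-]=\frac{\Gamma(1+\mu)\Gamma(\nu)}{\Gamma(\alpha)\Gamma(1+\alpha)}\,b^\alpha\,\big(1-P(\tau_a^+<\tau_b^-)\big).$$

The one-sided mean, which is the limit $a\to\infty$, was found by Kyprianou and Watson [14].

Theorem 6, in Section 7, extends Theorem 2 to Markov additive processes.

**Method.** The papers [1, 8] cut the path at its extrema. So does [11], and identity (10) below is a normalised form of Fourati's first system of equations. The additional step here is to cut the path at the two ends of its largest decrease. Under this cut the excess $R-D^-$ is additive. The cut is related to the decimation rule in the renormalisation of Sinai's landscape [15].

## 3. Two differential identities

We have $u(x,b)=P(-I\le x\le b-S)$. By Fubini's theorem, for $z\ge0$,

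$$\Phi_z(b)=E\Big[\int_R^be^{z(s-S)}ds;\,R\le b\Big],\qquad \Phi_z'(b)=E\big[e^{z(b-S)};\,R\le b\big]. \tag{6}$$

In particular $\Phi_0'=F$. Fix $z>0$ and write

$$\Phi=\Phi_z,\qquad H=1/K_z,\qquad M=1/G_-,\qquad \gamma(b)=E[e^{-zI}\mid R\le b].$$

Evaluating the integral in (6) gives

$$\Phi'-z\Phi=F\gamma. \tag{7}$$

On $\{D^-\le b\}$ we have $(D^+-b)^+=(R-b)^+$. For a fixed path, the function $b\mapsto \mathbf 1_{\{D^-\le b\}}e^{-z(R-b)^+}$ jumps by $e^{-z(R-D^-)}$ at $D^-$. It has derivative $ze^{-z(R-b)}$ on $(D^-,R)$, and it is constant before $D^-$ and after $R$. Hence, as measures on $(0,\infty)$,

$$dK_z(b)=E\big[e^{-z(R-D^-)};\,D^-\in db\big]+z\big(K_z(b)-F(b)\big)\,db. \tag{8}$$

All the functions just introduced are right-continuous, and $F\le K_z\le G_-$.

**Proposition.** *For every Lévy process and $0<b_1<b_2$,*

$$\big[H-M\big]_{b_1}^{b_2}=-z\int_{b_1}^{b_2}(H-FH^2)\,ds, \tag{9}$$

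$$\big[\gamma+z\Phi M\big]_{b_1}^{b_2}=z\int_{b_1}^{b_2}\Phi'M\,ds. \tag{10}$$

We first prove these identities for random walks whose steps have a density, and then pass to the limit.

### 3.1 Random walks with a density

Let the step law $\varpi$ have a density. Stop the walk after $N$ steps, where $N$ is independent of the walk, $P(N=k)=\kappa p^k$ for $k\ge0$, and $\kappa=1-p$. Define all the above quantities for the stopped walk. Then (6)–(8) still hold.

Identify a finite path $\omega=(x_0=0,x_1,\dots,x_k)$ with its sequence of steps. The trivial path, with $k=0$, is allowed. The stopped walk has law $\kappa\mathbb Q$, where $\mathbb Q=\sum_{k\ge0}p^k\varpi^{\otimes k}$. We use three properties of $\mathbb Q$.

* **Splitting.** For measurable $f\ge0$, the product structure gives
$$\int\sum_{\omega=\omega_1\cdots\omega_r}f(\omega_1,\dots,\omega_r)\,\mathbb Q(d\omega)=\int f\,d\mathbb Q^{\otimes r}.$$
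The sum is over all ways of cutting $\omega$ into $r$ consecutive, possibly trivial, pieces.

* **No ties.** For almost every path, the numbers $|x_j-x_i|$ with $i<j$ are nonzero and distinct. The laws of $R$ and $D^-$ are absolutely continuous on $(0,\infty)$.

* **Reversal.** Reversing the order of the steps preserves $\mathbb Q$, $R$ and $D^-$. It exchanges "ends at its maximum" with "starts at its minimum". It also exchanges "ends at its minimum" with "starts at its maximum".

For $z\ge0$ put

$$\begin{aligned}
A_z(b)&=\mathbb Q\big[e^{-zS};\ \omega\text{ ends at its maximum},\ R\le b\big],\\
B_z(b)&=\mathbb Q\big[e^{-zI};\ \omega\text{ ends at its minimum},\ R\le b\big],\\
C_z(b)&=\mathbb Q\big[e^{-z(R-b)^+};\ \omega\text{ ends at its maximum},\ D^-\le b\big].
\end{aligned}$$

These are finite, and they are at least $1$ because of the trivial path. Call a nontrivial path a *descent* if it starts at its maximum and ends at its minimum. Define the density $v$ by

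$$v(b)\,db=\mathbb Q(\omega\text{ is a descent},\ R\in db).$$

**First cut: at an extremum.** Cut a path at its maximum. Then $\omega_1$ ends at its maximum and $\omega_2$ starts at its maximum, and every such pair arises in this way. Moreover

$$R(\omega)=R(\omega_1)\vee R(\omega_2),\qquad D^-(\omega)=D^-(\omega_1)\vee R(\omega_2),\qquad S(\omega)=S(\omega_1).$$

Splitting and reversal give

$$K_z=\kappa C_zB_0,\qquad E[e^{-zS};R\le b]=\kappa A_zB_0. \tag{11}$$

Cutting at the minimum similarly gives $E[e^{-zI};R\le b]=\kappa B_zA_0$. Thus $F=\kappa A_0B_0$ and, using (6) and (7),

$$\gamma=B_z/B_0,\qquad z\Phi=\kappa\big(e^{zb}A_zB_0-B_zA_0\big). \tag{12}$$

**Second cut: at the largest decrease.** Suppose $D^-(\omega)=b>0$, and let $i<j$ be the unique pair with $x_i-x_j=b$. Maximality of this difference forces

$$x_i=\max_{k\le j}x_k,\qquad x_j=\min_{k\ge i}x_k .$$

Cutting at $i$ and $j$ therefore gives three pieces:

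* $\omega_1$ ends at its maximum and has $D^-(\omega_1)<b$;
* $\omega_2$ is a descent of range $b$;
* $\omega_3$ starts at its minimum and has $D^-(\omega_3)<b$.

Conversely, concatenate any three such pieces and take indices $k<l$. If $l\le i$ or $k\ge j$, then $x_k-x_l<b$. Otherwise $x_k\le x_i$ and $x_l\ge x_j$, so $x_k-x_l\le b$. Thus $\omega_2$ is the largest decrease of the concatenation, and the cut is a bijection up to null sets.

The minimum of $\omega$ is $x_j-(R(\omega_1)-b)^+$, and its maximum is $x_i+(R(\omega_3)-b)^+$. Hence

$$R(\omega)-b=(R(\omega_1)-b)^++(R(\omega_3)-b)^+ .$$

By splitting and reversal,

$$E\big[e^{-z(R-D^-)};\,D^-\in db\big]=\kappa\,C_z(b)\,v(b)\,C_z(b)\,db. \tag{13}$$

Insert (11) and (13) into (8). For every $z\ge0$, the function $K_z$ is locally absolutely continuous and, almost everywhere,

$$K_z'=K_z^2\,\frac{v}{\kappa B_0^2}+z(K_z-F).$$

The factor $v/(\kappa B_0^2)$ does not depend on $z$. Taking $z=0$ identifies it:

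$$M'=-\frac v{\kappa B_0^2}. \tag{14}$$

Dividing the previous equation by $-K_z^2$ gives $H'=M'-z(H-FH^2)$, which is (9).

**Third cut.** Take a nontrivial path that ends at its minimum, and cut it at its maximum. Then $\omega_2$ is a descent of range $b=R(\omega)$, and $\omega_1$ ends at its maximum and has range less than $b$. Every such pair arises, and $I(\omega)=S(\omega_1)-b$. So $B_z$ is locally absolutely continuous, with $B_z'=e^{zb}A_zv$ almost everywhere. By (12) and (14),

$$\gamma'=\frac{(e^{zb}A_zB_0-B_zA_0)\,v}{B_0^2}=-z\Phi M'.$$

Integration by parts gives (10).

### 3.2 Passage to an arbitrary Lévy process

Let $\beta$ be a Brownian motion independent of $(X,T)$. For $\delta>0$ consider the walk

$$x_k=X_{k\delta}+\delta\beta_{k\delta},\qquad 0\le k\le\lfloor T/\delta\rfloor .$$

It satisfies the assumptions of Section 3.1 with $p=e^{-q\delta}$. The process $X$ is càdlàg and almost surely continuous at $T$. Hence the vector $(D^+,D^-,S,I)$ of the walk converges almost surely to that of $X$ as $\delta\to0$.

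It follows that $K_z,G_-,F,\gamma,\Phi,\Phi'$ converge at every $b>0$ outside the countable set of atoms of the limiting variables $D^-$ and $R$. Choose $b_1<b_2$ outside this set. On $[b_1,b_2]$ the approximating functions satisfy

$$1\le M\le H\le 1/F(b_1),\qquad 0\le\Phi'\le e^{zb_2},$$

and $F(b_1)$ has a positive limit. Dominated convergence gives (9) and (10) for $X$ at such $b_1,b_2$. Right-continuity extends them to all $b_1<b_2$. ∎

## 4. Proofs of the general results

### Proof of Theorem 1

Put

$$Y=\gamma+z\Phi H=(\gamma+z\Phi M)+z\Phi\,(H-M).$$

This function is positive. By (9) and (10) it is locally Lipschitz. It has a right derivative everywhere, since the integrands there are right-continuous. Using (7),

$$\begin{aligned}
Y'&=z\Phi'M+z\Phi'(H-M)-z^2\Phi(H-FH^2)\\
&=zH(\Phi'-z\Phi)+z^2\Phi FH^2\\
&=zFH\,Y.
\end{aligned} \tag{15}$$

The definition of $Y$ and (7) also give

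$$zFH=\frac{F(Y-\gamma)}{\Phi}=\frac{FY}\Phi-\frac{\Phi'}\Phi+z .$$

Therefore $Z(b)=e^{zb}/(\Phi(b)Y(b))$ satisfies

$$\frac{Z'}Z=z-\frac{\Phi'}\Phi-zFH=-\frac{FY}\Phi,\qquad\text{that is,}\qquad Z'=-\frac{e^{zb}F}{\Phi^2}.$$

By (6), as $b\to\infty$,

$$ze^{-zb}\Phi(b)\to Ee^{-zS}>0. \tag{16}$$

Since $H\ge1$, we have $Y\ge z\Phi$, so $Z\le e^{zb}/(z\Phi^2)\to0$. Hence

$$Z(b)=\int_b^\infty \frac{e^{zs}F(s)}{\Phi(s)^{2}}\,ds,\qquad w_z=\Phi Z=\frac{e^{zb}}Y .$$

By (15), $z-w_z'/w_z=Y'/Y=zF/K_z$. This is (3). ∎

### A renewal identity

For completeness we prove (2), in a form that is also needed in Section 6.

Let $a\ge b$ and $\tau=\tau_a^+$. Suppose that $\tau<\infty$ and $\tau\le\tau_b^-$. Right-continuity gives $X_\tau-I_\tau\ge a$, and in particular $I_\tau=I_{\tau-}$. Also $R_{\tau-}\le a$. Hence $X_\tau\ge S_{\tau-}$, so $X$ is at its running maximum at time $\tau$.

Consequently $\tau<\tau_b^-$, and $\tau_b^--\tau$ is the time $\tau_b^-$ of the process $X_{\tau+\cdot}-X_\tau$. The strong Markov property gives

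$$G_-(b)-J(a,b)=E\big[e^{-q\tau_a^+};\,\tau_a^+<\tau_b^-\big]\,G_-(b),\qquad a\ge b. \tag{17}$$

Take $a=b$, divide by $G_-$, and add the same identity for $-X$. The result is

$$(1-F/G_-)+(1-F/G_+)=1-F,$$

which is (2).

### Proof of Theorem 2

The functions $H$ and $M$ tend to $1$ at infinity, and $H-FH^2\ge0$. Letting $b_2\to\infty$ in (9) gives (4).

Any locally bounded solution of (4) tends to $1$ at infinity. The difference $\Delta$ of two solutions $H_1,H_2$ is locally absolutely continuous and satisfies, almost everywhere,

$$\Delta'=z\big(F(H_1+H_2)-1\big)\Delta .$$

The coefficient is locally bounded and tends to $z>0$. Since $\Delta\to0$ at infinity, $\Delta$ vanishes identically. ∎

### Proof of Corollary 3

(a) For a right-continuous function $f$ of locally bounded variation that is locally bounded away from $0$, we have $d(1/f)=-df/(f(b)f(b-))$. Applying this to (9) gives

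$$dK_z(b)=\frac{K_z(b)}{G_-(b)}\,\frac{K_z(b-)}{G_-(b-)}\,dG_-(b)+z(K_z-F)\,db .$$

The two fractions are the Laplace transforms of $(D^+-b)^+$ given $D^-\le b$ and given $D^-<b$. Compare this with (8) for all rational $z>0$, and use uniqueness of Laplace transforms.

(b) Equation (4) can be written as

$$\frac{G_-(b)-K_z(b)}z=G_-(b)K_z(b)\int_b^\infty\frac{K_z-F}{K_z^2}\,ds .$$

Let $z\downarrow0$, so that $K_z\uparrow G_-$. On the left use monotone convergence. On the right the integrand is at most $(G_--F)/F(b)^2$. Use dominated convergence if $\int_b^\infty(G_--F)\,ds<\infty$, and Fatou's lemma otherwise. In both cases

$$E\big[(D^+-b)^+;\,D^-\le b\big]=G_-(b)^2\int_b^\infty\frac{G_--F}{G_-^2}\,ds .$$

The integral of the left side over $b>0$ is $\tfrac12E[((D^+-D^-)^+)^2]$. Adding the same identity for $-X$ proves (b). ∎

## 5. Proof of Theorem 4

**The function $u$.** Let $c_0,\dots,c_n$ satisfy (5), with $c_0$ arbitrary for now. Put $f(x)=\sum_jc_je^{\theta_jx}$ on $[0,b]$, and $f=0$ elsewhere. The first two equations in (5) make $f$ continuous.

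Apply the generator $\mathcal G$ of $X$ to $f$ at a point $x\in(0,b)$. The result is $\sum_jc_j\psi(\theta_j)e^{\theta_jx}$ plus multiples of $e^{-\eta_i(b-x)}$ and $e^{-\hat\eta_kx}$. The remaining equations in (5) say that these multiples vanish. Thus $(\mathcal G-q)f=-qc_0$ on $(0,b)$.

Since $\sigma>0$, the exit times from $(0,b)$ and $[0,b]$ agree almost surely. Dynkin's formula therefore gives $f=c_0u(\cdot,b)$.

Taking $c_0=0$ shows that the homogeneous system has only the zero solution. So for $c_0=1$ the solution is unique, it is smooth in $b$ by Cramer's rule, and $u$ has the stated form. The $c_j(b)$ are bounded for $b\ge1$, because $0\le u\le1$ and the exponentials are linearly independent on $[0,1]$.

**The function $w_z$.** The functions $\Phi$, $F$ and $\gamma$ are now smooth, and (10) shows that $M$ is smooth too. By (7) and (10), $\Phi_z$ solves the equation

$$\mathcal D_zy:=\Big(\frac{y'-zy}F\Big)'+zM'y=0 .$$

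Direct integration gives

$$\Phi_z(b)=e^{zb}V(z,b)-L(z,b),\qquad V(z,b)=\sum_{j=0}^n\frac{c_j(b)e^{\theta_jb}}{z+\theta_j}.$$

For fixed $b$, both $e^{-zb}\mathcal D_z(e^{zb}V)$ and $\mathcal D_zL$ are rational in $z$. The function $e^{zb}$ is not rational in $z$. Hence $\mathcal D_z\Phi_z=0$ forces $\mathcal D_zL=0$.

For two solutions $y_1,y_2$ of this equation, the function $(y_1'y_2-y_2'y_1)/F$ has derivative equal to $z$ times itself. So $(L/\Phi)'$ is a constant multiple of $e^{zb}F/\Phi^2$. Also $L/\Phi\to0$ as $b\to\infty$, by (16) and the boundedness of the $c_j$.

Therefore $L(z,\cdot)$ is a constant multiple of $w_z$, for each $z>0$ different from all the $-\theta_j$. The constant vanishes for at most finitely many $z$, since $L(\cdot,1)$ is a nonzero rational function.

By Theorem 1, the Laplace transform of $x\mapsto J(b+x,b)$ is the rational function $FL/(zL-\partial_bL)$. It vanishes at infinity, so it is inverted by summing residues. Right-continuity gives the formula for every $x\ge0$. ∎

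**Example.** For standard Brownian motion with $q=1/2$,

$$u(x,b)=1-\frac{\cosh(x-b/2)}{\cosh(b/2)},\qquad F(b)=\tanh^2(b/2),\qquad L(z,b)=-\frac{1+z\tanh(b/2)}{z(z^2-1)}.$$

The transform is therefore

$$\tanh^2(b/2)\;\frac{1+\cosh b+z\sinh b}{z\,(\cosh b+z\sinh b)} .$$

Its two poles give the two terms of (1).

## 6. Proof of Theorem 5

We use one published formula [16, remark at the end of Section 2]. Started from $x\in(0,b)$, the process leaves $[0,b]$ after a time with mean

$$x^\nu(b-x)^\mu/\Gamma(1+\alpha).$$

**Step 1: the limit $q\downarrow0$.** By monotone convergence,

$$J(a,b)/q\ \uparrow\ \ell(a,b):=E[\tau_a^+\wedge\tau_b^-]=\int_0^\infty P(D_t^+\le a,\ D_t^-\le b)\,dt.$$

Likewise $\Phi_z/q$ increases to

$$\Phi^\circ(b)=\int_0^b\frac{e^{zx}x^\nu(b-x)^\mu}{\Gamma(1+\alpha)}\,dx=\frac{\Gamma(1+\mu)}{\Gamma(1+\alpha)}\sum_{k\ge0}\frac{\Gamma(k+1+\nu)}{k!\,\Gamma(k+2+\alpha)}\,z^kb^{k+1+\alpha}.$$

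By (6),

$$e^{-zb}\,\Phi_z'(b)/q=\int_0^\infty e^{-qt}E[e^{-zS_t};R_t\le b]\,dt .$$

As $q\downarrow0$ this increases to a nondecreasing function of $b$. The limit equals the continuous function $e^{-zb}(\Phi^\circ)'(b)$ almost everywhere, and hence everywhere. Taking $z=0$ gives

$$F(b)/q\ \uparrow\ F^\circ(b)=c\,b^\alpha,\qquad c=\frac{\Gamma(1+\mu)\Gamma(1+\nu)}{\Gamma(1+\alpha)^2}.$$

Now fix $z,b>0$. Dividing both $F$ and $\Phi_z$ by $q$ leaves $w_z$ unchanged. For $q\le1$ and $s\ge b$, monotonicity in $q$ and (16) give $\Phi_z(s)/q\ge\varepsilon e^{zs}$ for some $\varepsilon>0$. By dominated convergence, $w_z(b)$ and $w_z'(b)$ converge to the value and the derivative of

$$w^\circ(b)=\Phi^\circ(b)\int_b^\infty\frac{e^{zs}F^\circ(s)}{\Phi^\circ(s)^2}\,ds.$$

**Step 2: identification of $w^\circ$.** Put

$$\Psi(b)=\int_0^\infty e^{-zt}t^\nu(b+t)^\mu\,dt .$$

Both $\Phi^\circ$ and $\Psi$ solve

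$$by''-(\alpha+zb)y'+z\mu y=0.$$

For $\Phi^\circ$ this follows by comparing coefficients in the series. For $\Psi$, the left side equals

$$-\mu\int_0^\infty\partial_t\big[e^{-zt}t^{\nu+1}(b+t)^{\mu-1}\big]dt=0.$$

The Wronskian of two solutions is a multiple of $b^\alpha e^{zb}$, and $\Psi/\Phi^\circ\to0$ at infinity. Hence $\Psi$ is a positive multiple of $w^\circ$.

Define

$$h(z)=\int_0^\infty(z+s)^\mu s^{\nu-1}e^{-s}ds,\qquad g(z)=\int_0^\infty e^{-zt}t^{\nu-1}(1+t)^\mu dt=z^{-\alpha}h(z).$$

Then $\Psi(1)=-g'(z)$. Integration by parts gives $z\Psi(1)-\Psi'(1)=\nu g(z)>0$. Dividing (3) by $q$ and letting $q\downarrow0$, we obtain

$$\int_0^\infty e^{-zx}\ell(1+x,1)\,dx=-\frac c\nu\,\frac{g'(z)}{g(z)}=\frac c\nu\Big(\frac\alpha z-\frac{h'(z)}{h(z)}\Big). \tag{18}$$

By dominated convergence, $zh'(z)/h(z)$ tends to $0$ as $z\to0$, and to $\mu$ as $z\to\infty$. The first limit and (18) give $E\tau_1^-=c\alpha/\nu$.

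Letting $q\downarrow0$ in (17) gives

$$P(\tau_a^+<\tau_b^-)=1-\ell(a,b)/E\tau_b^-,\qquad a\ge b.$$

Together with scaling, this proves the formula for the mean. It also turns (18) into

$$\int_0^\infty e^{-zx}P(\tau_{1+x}^+<\tau_1^-)\,dx=\frac{h'(z)}{\alpha h(z)}. \tag{19}$$

The probability in (19) is right-continuous in $x$, because $\ell(\cdot,1)$ is. Multiplying by $z$ and letting $z\to\infty$ gives $P(\tau_1^+<\tau_1^-)=\mu/\alpha=\rho$.

**Step 3: inversion.** The function $h$ is analytic off $(-\infty,0]$. It maps the upper half-plane into the sector $0<\arg\zeta<\pi\mu$, so $\arg h$ is bounded and harmonic there. Its boundary values are $0$ on the positive axis and $\vartheta(t)$ at $-t$. By the Poisson formula,

$$\log h(z)=\log h(1)+\frac1\pi\int_0^\infty\Big(\frac1{1+t}-\frac1{z+t}\Big)\vartheta(t)\,dt .$$

Hence

$$\frac{h'(z)}{h(z)}=\frac1\pi\int_0^\infty\frac{\vartheta(t)}{(z+t)^{2}}\,dt .$$

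Since $(z+t)^{-2}$ is the Laplace transform of $xe^{-xt}$, equation (19) gives

$$P(\tau_{1+x}^+<\tau_1^-)=\frac x{\pi\alpha}\int_0^\infty e^{-xt}\vartheta(t)\,dt,\qquad x>0.$$

Scaling, with $x=a/b-1$, completes the proof. ∎

## 7. Markov additive processes

Let $(X,\Theta)$ be a càdlàg Markov additive process, where $\Theta$ is a conservative Markov chain on a finite set. This means that, given the past up to time $t$ and $\Theta_t=i$, the process $(X_{t+\cdot}-X_t,\Theta_{t+\cdot})$ has law $P_i$.

In the definitions of $J,G_\pm,F,K_z$, replace each expectation $E[\,\cdot\,]$ by the matrix $(E_i[\,\cdot\,;\Theta_T=j])_{ij}$. Let $\Pi=(P_i(\Theta_T=j))_{ij}$. This matrix is invertible, being $q$ times a resolvent.

**Theorem 6.** *The matrices $G_\pm(b)$, $F(b)$ and $K_z(b)$ are invertible, and $F^{-1}=G_+^{-1}+G_-^{-1}-\Pi^{-1}$. For $z>0$, the function $H=K_z^{-1}$ is the unique locally bounded solution of*

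$$H(b)=G_-(b)^{-1}+z\int_b^\infty(H-HFH)(s)\,ds ,$$

*where the integral is understood as an improper integral.*

*Proof.* **Invertibility.** For $b\le a\le\infty$, the strong Markov property at $\tau_a^+\wedge\tau_b^-$ gives $J(a,b)=(\mathrm{Id}-U)\Pi$. Here $U$ is a nonnegative matrix whose row sums are at most $1-\min_iP_i(R\le b)<1$. This form is preserved by averaging over $a$. So $F$, $G_-$ and $K_z$ are invertible, and in the row-sum norm their inverses are bounded by

$$\|\Pi^{-1}\|\big/\min_iP_i(R\le b).$$

The same argument applies to $G_+$, and to the approximating walks of Section 3.2.

**The diagonal.** The proof of (17) gives

$$G_--F=U_+G_-,\qquad G_+-F=U_-G_+,\qquad \Pi-F=(U_++U_-)\Pi,$$

where $(U_\pm)_{ij}=E_i[e^{-q\tau_b^\pm};\,\tau_b^\pm<\tau_b^\mp,\ \Theta_{\tau_b^\pm}=j]$. Eliminating $U_\pm$ gives the formula for $F^{-1}$.

**The equation.** For the approximating walks, $\mathbb Q$ is matrix-valued, and splitting holds with the factors written in time order. We do not use reversal. Instead, define $B_0^*$ like $B_0$ but for paths that start at their maximum. Define $C_z^*$ like $C_z$ but for paths that start at their minimum.

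Cutting at the maximum and at the minimum gives

$$K_z=\kappa C_zB_0^*=\kappa B_0C_z^* .$$

In particular $B_0$ and $B_0^*$ are invertible. The right side of (13) becomes $\kappa C_zvC_z^*\,db$. Hence

$$K_z'=K_z\Lambda K_z+z(K_z-F),\qquad \Lambda=\kappa^{-1}(B_0^*)^{-1}vB_0^{-1}.$$

Taking $z=0$ gives $(G_-^{-1})'=-\Lambda$. Therefore $(H-G_-^{-1})'=-z(H-HFH)$.

The integrated identity passes to the limit as in Section 3.2. For this we use the bound on the inverses above, and the fact that $\Theta_{\delta\lfloor T/\delta\rfloor}\to\Theta_T$ almost surely. Both $H$ and $G_-^{-1}$ tend to $\Pi^{-1}$ at infinity, which gives the stated equation.

**Uniqueness.** The difference $\Delta$ of two solutions $H_1,H_2$ tends to $0$ at infinity and satisfies

$$\Delta'=z(H_1F\Delta+\Delta FH_2-\Delta).$$

The matrices $H_1F$ and $FH_2$ tend to the identity. So the Frobenius norm of $\Delta$ is eventually nondecreasing, and hence eventually zero. By Gronwall's lemma, $\Delta$ vanishes everywhere. ∎
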